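\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\S{{\mathcal S}}
\def\A{{\mathcal A}}
\def\I{{\mathcal I}}
\def\D{{\mathcal D}}
\def\Lie{{\mathcal L}}
\def\sgn{\operatorname{sgn}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{eg}[defi]{Example}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title{Every polynomial is algebraically concise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the values of a polynomial $f$ on an associative algebra $A$ span a subspace of finite dimension $t$. Jespers, Riley and Shahada proved that these values generate a finite-dimensional subalgebra if the base field is large enough relative to $f$. We prove this over every field, and show that the values even generate a finite-dimensional ideal when $A$ is finitely generated. If the characteristic is zero or $f$ is multilinear, we bound the dimension of the subalgebra by $t^{4/3}+2t$; the exponent $4/3$ is best possible. Finally, we show that the ideal can be infinite-dimensional for multilinear $f$, give an exact criterion for when this happens, and settle the cases of the Engel, standard and derived series polynomials.
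\end{abstract}

\maketitle

\section{Algebraically and ideally concise polynomials}

All algebras below are associative, possibly without unity, and defined over a field $K$ of characteristic $p\ge0$. The unital hull of $A$ is written $A_1$. Unless stated otherwise, $f=f(x_1,\ldots,x_k)$ is a nonzero noncommutative polynomial without constant term, $n$ is its total degree, and $m$ is its largest degree in a single indeterminate. We follow the terminology of Jespers, Riley and Shahada \cite{JRS}.

\begin{defi}
The values of $f$ on $A$ generate a subspace $\S_A(f)$, a subalgebra $\A_A(f)$ and an ideal $\I_A(f)$. The polynomial $f$ is {\em algebraically concise} if $\dim\S_A(f)<\infty$ always implies $\dim\A_A(f)<\infty$. It is {\em ideally concise} if $\dim\S_A(f)<\infty$ always implies $\dim\I_A(f)<\infty$.
\end{defi}

Two problems are central to \cite{JRS}, where a positive answer to both is suggested.
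\begin{enumerate}
\item[A(1):] {\em Are all polynomials algebraically concise?}
\item[A(2):] {\em If $p=0$, or if $f$ is linear in some indeterminate, must $f$ be ideally concise?}
\end{enumerate}

The main theorem of that paper (\cite[Theorem 1.7]{JRS}) says that $f$ is algebraically concise if $|K|>m$, or if $|K|\ge m$ and $f$ is homogeneous in each indeterminate. These hypotheses serve to make $\S_A(f)$ a Lie ideal. Over a small field it need not be one: by \cite{Chu}, the subfield $\mathbb F_4$ of $M_2(\mathbb F_2)$ is the set of values of a polynomial. Our first result solves Problem A(1) in full.

\begin{thm}\label{main}
Let $K$ be any field and $f$ any polynomial, and suppose that $\S_A(f)$ is finite-dimensional.
\begin{enumerate}
\item The subalgebra $\A_A(f)$ is finite-dimensional.
\item If $A$ is finitely generated, then the ideal $\I_A(f)$ is finite-dimensional.
\end{enumerate}
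\end{thm}

In particular, the powers $x_1^{p^e}$ and the Engel polynomials, singled out as open cases in \cite{JRS}, are algebraically concise.

We next ask how large $\A_A(f)$ can be in terms of $t=\dim\S_A(f)$. The bound in \cite[Theorem 2.7]{JRS} is exponential in $t$ in general, and equals $t^3+2t$ for multilinear $f$.

\begin{defi}
We call $f$ {\em tame} if $|K|>m$ and each multihomogeneous component of $f$ has an indeterminate whose degree is nonzero in $K$.
\end{defi}

Every polynomial in characteristic zero is tame, as is every multilinear polynomial over any field.

\begin{thm}\label{sharp}
Let $f$ be tame, let $A$ be an algebra, and put $S=\S_A(f)$.
\begin{enumerate}
\item $\A_A(f)=S+S^2$.
\item If $\dim S=t$ is finite, then $\dim\A_A(f)\le t^{4/3}+2t$.
\end{enumerate}
Over every field, the exponent $4/3$ is best possible, even for $f=[x_1,x_2]$.
\end{thm}

The condition $|K|>m$ cannot be dropped here. Over $\mathbb F_q$ one can have $\dim\A_A(f)=q^t-1$; see Example \ref{galois}.

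Problem A(2), in contrast, has a negative answer. To explain why, write $\partial_if(a;b)$, for $a=(a_1,\ldots,a_k)$, for the coefficient of $\mu$ in $f(a_1,\ldots,a_i+\mu b,\ldots,a_k)$, where $\mu$ is a central indeterminate.

\begin{defi}
Let $F$ be the free algebra without unity on $x_1,\ldots,x_k$, and let $y$ be a further indeterminate. We denote by $\D(f)$ the $F$-subbimodule of $F_1yF_1$ generated by all $\partial_if(u;w)$ with $1\le i\le k$, $u_1,\ldots,u_k\in F$ and $w\in F_1yF_1$.
\end{defi}

\begin{thm}\label{criterion}
Suppose that $|K|>m$. Then $f$ is ideally concise if and only if $fy\in\D(f)$.
\end{thm}

It is known that every polynomial $[f,x_{k+1}]$ is ideally concise (\cite[Theorem 1.9]{JRS}). The same paper asks about three further families: the Engel polynomials $[x_1,x_2,\ldots,x_2]$, the standard polynomials $s_n$, and the derived series commutators $g_\ell$. Here $g_0=x_1$, and $g_{\ell+1}$ is the commutator of two copies of $g_\ell$ in consecutive disjoint sets of indeterminates. We settle all three.

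\begin{thm}\label{families}
Let $K$ be any field.
\begin{enumerate}
\item Every polynomial $f(x_1,x_2)$ that is linear in $x_1$ is ideally concise. In particular, all Engel polynomials are ideally concise.
\item The standard polynomial $s_n$ is ideally concise if and only if $n$ is odd, $n=2$, or $p=2$.
\item No derived series commutator $g_\ell$ with $\ell\ge2$ is ideally concise.
\end{enumerate}
\end{thm}

Thus $g_2=[[x_1,x_2],[x_3,x_4]]$ is a counterexample to A(2) over every field.

For polynomials that are not tame, our bound (Theorem \ref{constructive}) is in general exponential in $t$. We have not been able to answer the following question.
{\em
\begin{itemize}
\item For each fixed $f$ in positive characteristic, is $\dim\A_A(f)$ bounded by a polynomial in $\dim\S_A(f)$?
\end{itemize}
}

Theorem \ref{main} is proved in Section 2, Theorem \ref{sharp} in Section 3, and Theorems \ref{criterion} and \ref{families} in Section 4.

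These questions go back to Philip Hall, who asked whether all group words are concise; Ivanov \cite{Iva} showed that they are not. Stewart \cite{STW} studied the analogous notions for nonassociative algebras. For associative algebras, the closest earlier results that we know are those of \cite{JRS}. Recently, Lee and Son \cite{LS} showed that in a simple ring other than $M_2(\mathbb F_2)$, every element is a sum of products of two values of any given polynomial that is not central-valued. Part (1) of Theorem \ref{sharp} is a statement of this kind for arbitrary algebras.

\section{Proof of Theorem \ref{main}}

From now on $S=\S_A(f)$. For a tuple $a=(a_1,\ldots,a_k)$ in $A$ and $g\in A_1$, we put $ga=(ga_1,\ldots,ga_k)$ and $ag=(a_1g,\ldots,a_kg)$. The first lemma is standard; compare \cite{BK,JRS,STW}.

\begin{lem}\label{interp}
Suppose that $|K|>m$.
\begin{enumerate}
\item For each multihomogeneous component $h$ of $f$, all the elements $h(a)$ and $\partial_ih(a;b)$ lie in $S$.
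\item $[S,A]\subseteq S$.
\item $\S_{A\otimes E}(f)=S\otimes E$ for every field extension $E$ of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Substitute $x_i=\sum_j\lambda_{ij}b_{ij}$ in $f$, with $b_{ij}\in A$. The result is a polynomial of degree at most $m$ in each $\lambda_{ij}$, and it takes values in $S$ when the $\lambda_{ij}$ range over $K$. By interpolation, its coefficients lie in $S$. This gives (1) and (3). Part (2) follows from $[f(a),b]=\sum_i\partial_if(a;[a_i,b])$.
\end{proof}

Over finite fields we replace interpolation by Chevalley's theorem \cite{Che}: polynomials without constant term over a finite field have a nontrivial common zero if the number of variables exceeds the sum of their degrees.

\begin{lem}\label{chev}
Let $K$ be finite and let $U$ be a vector space of dimension $r$. Let $\Phi:A\to U$ satisfy $\Phi(0)=0$ and be polynomial of degree at most $n$ on each finite-dimensional subspace. Then any subspace of $A$ that contains all zeros of $\Phi$ has codimension at most $nr$.
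\end{lem}

\begin{proof}
By Chevalley's theorem, each subspace of dimension $nr+1$ contains a nontrivial zero of $\Phi$.
\end{proof}

As in \cite{JRS}, we reduce to the case where $S$ is central. The new point is the first step of the following proof, which does not require $S$ to be a Lie ideal. The second step adapts the proof of \cite[Theorem 2.6]{JRS}.

\begin{prop}\label{central}
Let $K$ be any field, and suppose that $\dim S=t$ is finite. Then the ideal $J$ generated by $[S,A]$ has dimension at most $2nt^2(2nt+1)$.
\end{prop}

\begin{proof}
Let $s=f(a)$, and let $C$ be the centralizer of $s$ in $A$. We claim that $r=\dim A/C=\dim[s,A]$ is at most $2nt$. For infinite $K$ this follows from Lemma \ref{interp}. For finite $K$ we use the identity
$$f(ga)\,g=g\,f(ag)\qquad(g\in A_1),$$
which holds for every monomial and hence for $f$. Define $\Phi:A\to S\oplus S$ by
$$\Phi(v)=\bigl(f((1+v)a)-s,\ f(a(1+v))-s\bigr).$$
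If $\Phi(v)=0$, the identity gives $s(1+v)=(1+v)s$, so $v\in C$. The claim now follows from Lemma \ref{chev}.

Since $b[s,v]=[s,bv]-[s,b]v$, the ideal generated by $[s,A]$ is $[s,A]A_1$. Moreover, $[s,v]c=[s,vc]$ for $c\in C$. This ideal therefore has dimension at most $r(r+1)$. To finish, sum over a basis of $S$ consisting of values of $f$.
\end{proof}

Part (1) of Theorem \ref{main} is contained in the following explicit statement.

\begin{thm}\label{constructive}
Let $K$ be any field, and suppose that $\dim S=t$ is finite. Then
$$\dim\A_A(f)\le t\binom{n+1}{2}^{t}+2nt^2(2nt+1).$$
If $f$ is linear in some indeterminate, the first summand can be replaced by $t$.
\end{thm}

\begin{proof}
The second summand accounts for the ideal $J$ of Proposition \ref{central}. Passing to $A/J$, we may assume that $S$ is central. If $f$ is linear in $x_1$, then $zf(a)=f(za_1,a_2,\ldots,a_k)$ for $z\in S$, so $S$ is a subalgebra.

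In general, write $f=f_1+\cdots+f_n$, where $f_d$ is the part of total degree $d$. Put $D=\binom{n+1}{2}$, and expand
$$\prod_{d=1}^n(Y-Z^d)=\sum_{j=0}^nc_j(Z)Y^j.$$
Then $c_0=\pm Z^D$, and $\deg c_j<D$ for $j\ge1$. For central $z$ we have
$$\sum_{j=0}^nf(az^j)c_j(z)=\sum_{d=1}^nf_d(a)\sum_{j=0}^nc_j(z)z^{dj}=0.$$
Hence $Sz^D\subseteq\sum_{j<D}Sz^j$. If $z_1,\ldots,z_t$ span $S$, it follows that
$$\sum_{0\le j_1,\ldots,j_t<D}Sz_1^{j_1}\cdots z_t^{j_t}$$
is closed under multiplication by each $z_i$. It therefore equals $\A_A(f)$, and its dimension is at most $tD^t$.
\end{proof}

For the ideal we need a similar relation for elements that are not central. The next lemma is in the spirit of the integrality relations of Razmyslov and Zubrilin for alternating polynomials (see \cite{KR}), but it applies to every $f$.

\begin{lem}\label{integral}
There is an integer $e\ge1$, depending only on $n$, such that $Sw^e\subseteq\sum_{j=0}^{e-1}Sw^j$ for every algebra $A$ and every $w\in A$.
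\end{lem}

\begin{proof}
Write $f=\sum_ih_ix_i$, with $h_i\in F_1$ of degree less than $n$. Fix a tuple $a$ and put $\psi(g)=\sum_ih_i(ag)a_i$, so that $f(ag)=\psi(g)g$ for $g\in A_1$. For $\epsilon\in\{0,1\}^n$, let
$$P_\epsilon(T)=1+\epsilon_1T+\cdots+\epsilon_nT^n.$$
Then $\psi(P_\epsilon(w))$ is a polynomial of degree less than $n$ in $\epsilon_1,\ldots,\epsilon_n$, with coefficients in $A$. Each of its monomials omits some $\epsilon_i$, so
$$\sum_\epsilon(-1)^{\epsilon_1+\cdots+\epsilon_n}\psi(P_\epsilon(w))=0.$$
Let $P=\prod_\epsilon P_\epsilon$, a monic polynomial, and let $e=\deg P$. Multiplying on the right by $P(w)$ gives
$$\sum_\epsilon(-1)^{\epsilon_1+\cdots+\epsilon_n}f(aP_\epsilon(w))\,(P/P_\epsilon)(w)=0.$$
The term with $\epsilon=0$ is $f(a)P(w)$, and $\deg(P/P_\epsilon)<e$ in every other term. The lemma follows.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{main}]
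By Proposition \ref{central} we may assume that $S$ is central. Then $N=\{b\in A:Sb=0\}$ is an ideal. Let $t=\dim S$ and $w\in A$. By Lemma \ref{integral}, right multiplication by $w$ preserves a space that contains $S$ and has dimension at most $et$. Hence $S\chi(w)=0$ for some monic polynomial $\chi$ of degree at most $et$, and so $w\chi(w)\in N$.

Thus $A/N$ is finitely generated and algebraic of bounded degree. By the theorem of Jacobson, Levitzki and Kaplansky (see \cite[Section 6.4]{Her1}), every such algebra is finite-dimensional. Therefore $\I_A(f)=S+SA$ is finite-dimensional.
\end{proof}

\section{The dimension of a verbal subalgebra}

In this section we prove Theorem \ref{sharp}. Tameness is used through Lemma \ref{interp} and the following observation. Call a map $A\to A$ {\em admissible} if it has the form $T(b)=\sum_ju_jbv_j$, with $u_j,v_j\in A_1$, and its image lies in $S$.

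\begin{lem}\label{admissible}
If $f$ is tame, then $S$ is spanned by the images of the admissible maps.
\end{lem}

\begin{proof}
Let $h$ be a multihomogeneous component of $f$, and choose $i$ so that the degree $d$ of $h$ in $x_i$ is nonzero in $K$. By Lemma \ref{interp}, the map $T(b)=d^{-1}\partial_ih(a;b)$ is admissible, and $T(a_i)=h(a)$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{sharp}]
Let $l,l'\in S$. Since $S$ is a Lie ideal, Herstein's identity $[l,l']b=[l,l'b]-l'[l,b]$ (see \cite[Chapter 1]{Her2}) shows that $[S,S]A\subseteq S+S^2$. For an admissible map $T(b)=\sum_ju_jbv_j$, we have
$$ll'T(b)-lT(l'b)-l'T(lb)+T(l'lb)=\sum_j[l,[l',u_j]]\,bv_j\in[S,S]A.$$
Hence $ll'T(b)\in S+S^2$. By Lemma \ref{admissible}, $S^3\subseteq S+S^2$, so $S+S^2$ is a subalgebra.
\end{proof}

This already gives a quadratic bound. To reach the exponent $4/3$ we use a well-known lemma that goes back to Flanders \cite{Fla}.

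\begin{lem}\label{flanders}
Let $\mathcal U$ be a linear space of linear maps between two finite-dimensional spaces over an infinite field, and let $\alpha\in\mathcal U$ have maximal rank. Then $\beta(\ker\alpha)\subseteq\operatorname{im}\alpha$ for all $\beta\in\mathcal U$.
\end{lem}

\begin{proof}
Let $\alpha v_1,\ldots,\alpha v_\rho$ be a basis of $\operatorname{im}\alpha$, and suppose that $\alpha v=0$ and $\beta v\notin\operatorname{im}\alpha$. The vectors $(\alpha+\lambda\beta)v_1,\ldots,(\alpha+\lambda\beta)v_\rho,\beta v$ are independent for $\lambda=0$, and hence for some $\lambda\ne0$. As $(\alpha+\lambda\beta)v=\lambda\beta v$, the map $\alpha+\lambda\beta$ then has rank greater than $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{sharp}]
By Lemma \ref{interp} we may extend scalars and assume that $K$ is infinite. By part (1) we may assume that $t\ge2$. Put $\tau=t^{2/3}$.

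We construct subspaces $0=M_0\subseteq M_1\subseteq\cdots$ of $S$. Given $M_j$, choose $w_j\in A$ so that the map
$$\alpha_j:S\to S/M_j,\qquad l\mapsto[l,w_j]+M_j,$$
has the largest possible rank, and put $M_{j+1}=M_j+[S,w_j]$. Let $i$ be the first index for which this rank is at most $\tau$. Then $\dim M_j\ge j\tau$ for $j\le i$. The subspace $N=\ker\alpha_i$ has codimension $\rho\le\tau$ in $S$, and Lemma \ref{flanders} gives
$$[N,A]\subseteq M_{i+1}.$$

Put $W_j=S+M_jA$. If $l\in N$ and $T(b)=\sum_ju_jbv_j$ is admissible, then
$$lT(b)=T(lb)+\sum_j[l,u_j]bv_j\in W_{i+1}.$$
Thus $NS\subseteq W_{i+1}$, by Lemma \ref{admissible}. Since $[S,S]\subseteq S$, multiplication induces a symmetric bilinear map from $S/N\times S/N$ to $A/W_{i+1}$. By part (1), it follows that
\begin{equation}\label{first}
\dim\A_A(f)\le\dim W_{i+1}+\tfrac12\tau(\tau+1).
\end{equation}

It remains to estimate $\dim W_{i+1}$. For $l\in S$ and $w,b\in A$, we have
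$$[l,w]b=[l,wb]+[[l,b],w]-[l,b]w\in S+Sw.$$
Hence $W_{j+1}\subseteq W_j+Sw_j$. Since $M_jw_j\subseteq W_j$, we obtain $\dim W_{j+1}\le\dim W_j+t-j\tau$ for $j\le i$. Therefore
$$\dim W_{i+1}-t\le(i+1)\Bigl(t+\frac\tau2\Bigr)-\frac\tau2(i+1)^2\le\frac{(t+\tau/2)^2}{2\tau}=\frac{t^{4/3}}2+\frac t2+\frac\tau8.$$
Together with \eqref{first}, this gives $\dim\A_A(f)\le t^{4/3}+\frac32t+\frac58\tau$. Finally, $\frac58\tau\le\frac12t$ because $t\ge2$.
\end{proof}

The next example shows that the exponent is optimal, and so completes the proof of Theorem \ref{sharp}.

\begin{eg}\label{lower}\rm
Let $f=[x_1,x_2]$. Let $A$ be the free algebra on $z_1,\ldots,z_d$ modulo the ideal spanned by the words of length at least $5$ and the commutators of words of total length $4$. Then $\S_A(f)$ lies in degrees $2$ and $3$, so $\binom d2\le t\le d^2+d^3$. The degree $4$ part of $A$ has a basis indexed by the words of length $4$ up to rotation. For $a<b<c<e$, the four words in $[z_a,z_b][z_c,z_e]$ lie in distinct rotation classes. These products are therefore nonzero, and they have distinct multidegrees. Hence
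$$\dim\A_A(f)\ge\binom d4\ge\Bigl(\frac1{24}-o(1)\Bigr)t^{4/3}\qquad(d\to\infty).$$
\end{eg}

Over a finite field, no bound that is polynomial in $t$ holds for all $f$ at once.

\begin{eg}\label{galois}\rm
Let $K=\mathbb F_q$, $t\ge1$ and $d=q^t-1$. Let $\mu\in K[T]$ be the minimal polynomial of a generator of $\mathbb F_{q^t}^\times$, and write $(T^d-1)/\mu=\sum_ic_iT^i$. Take
$$A=\mathbb F_{q^d}\qquad\text{and}\qquad f=\sum_ic_ix_1^{q^i}.$$
Let $T$ act on $A$ as the Frobenius map $\sigma:a\mapsto a^q$. By the normal basis theorem, $A\cong K[T]/(T^d-1)$ as a module, so $S\cong K[T]/(\mu)$ has dimension $t$. Since $\sigma$ has order $d$ on $S$, no proper subfield of $A$ containing $K$ contains $S$. Hence $\A_A(f)=A$ has dimension $q^t-1$.

Adding $q^d-1$ to each exponent $q^i$ with $i\ge1$ leaves the values of $f$ unchanged and makes all its degrees prime to $p$. So the condition on degrees alone does not suffice in Theorem \ref{sharp}.
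\end{eg}

\section{Verbal ideals}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose first that $fy\in\D(f)$, say
$$fy=\sum_{j=1}^rb_j\,\partial_{i_j}f(u^{(j)};w_j)\,c_j\qquad(b_j,c_j\in F_1).$$
Evaluate $x_1,\ldots,x_k$ at a fixed tuple $a$ and let $y$ range over $A$. By Lemma \ref{interp}, $f(a)A\subseteq\sum_jb_j(a)Sc_j(a)$. Since $S$ is a Lie ideal, $\I_A(f)=S+SA$. So if $\dim S=t$, then $\dim\I_A(f)\le t+rt^2$.

Now suppose that $fy\notin\D(f)$. We first note that $\D(f)$ is graded by total degree. Indeed, let $w$ be a word, and write each $u_j$ as a linear combination of words. Then $\partial_if(u;w)$ is a polynomial of degree at most $m$ in each of the scalars involved. Its coefficients are homogeneous, and they lie in $\D(f)$ by interpolation.

Let $M$ be the quotient of $F_1yF_1$ by the sum of $\D(f)$ and the span of the words of length greater than $n+1$. Since $\D(f)$ is graded, $fy$ is nonzero in $M$. Moreover, $M$ is a bimodule over the finite-dimensional algebra $B=F/F^{n+1}$. Form the algebra
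$$A=B\oplus M\oplus M\oplus\cdots,$$
in which the copies of $M$ span an ideal of square zero. If $b_1,\ldots,b_k\in B$ and $v_1,\ldots,v_k$ lie in this ideal, then
$$f(b_1+v_1,\ldots,b_k+v_k)=f(b)+\sum_i\partial_if(b;v_i)=f(b).$$
Thus $\S_A(f)\subseteq B$ is finite-dimensional. On the other hand, $\I_A(f)$ contains the element $fy$ of every copy of $M$, so it is infinite-dimensional.
\end{proof}

Notice that the algebra just constructed is nilpotent. We turn to the three families.

\begin{proof}[Proof of part (1) of Theorem \ref{families}]
Here $f$ is a linear combination of words $x_2^ix_1x_2^j$, so
\begin{equation}\label{absorb}
f(a,b)\,b=f(ab,b)\in S\qquad(a,b\in A).
\end{equation}
Let $\dim S=t$ be finite. By Proposition \ref{central} we may assume that $S$ is central. It then suffices to show that $sA$ is finite-dimensional for each value $s=f(a,b)$.

If $K$ is infinite, replace $b$ by $b+\lambda v$ in \eqref{absorb} and take the coefficient of $\lambda$. This gives $sv+\partial_2f((a,b);v)\,b\in S$, so $sA\subseteq S+Sb$.

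If $K$ is finite, put $\Phi(v)=f(a,b+v)-s$. When $\Phi(v)=0$, \eqref{absorb} gives $sv=s(b+v)-sb\in S$. By Lemma \ref{chev}, the subspace $\{v\in A:sv\in S\}$ has codimension at most $nt$, so $\dim sA\le t+nt$.
\end{proof}

For multilinear $f=f(x_1,\ldots,x_n)$, Theorem \ref{criterion} applies over every field, and $\D(f)$ is multigraded. Its component that is multilinear in the letters $x_1,\ldots,x_n,y$ is spanned by the elements
\begin{enumerate}
\item[(a)] $f(\ldots,ab,\ldots)$, where $a,b$ are distinct letters and the other $n-1$ letters fill the remaining places in any order; and
\item[(b)] $x_if(\ldots)$ and $f(\ldots)x_i$, where the $n$ letters other than $x_i$ fill the places in any order.
\end{enumerate}
So $f$ fails to be ideally concise exactly when some linear functional $\varphi$ vanishes on the elements (a) and (b) but not on $fy$.

\begin{proof}[Proof of part (2) of Theorem \ref{families}]
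The case $n=2$ is covered by part (1). Let $\sgn(W)$ be the sign of a multilinear word $W$ relative to $x_1\cdots x_ny$, and put $s_{n+1}=\sum_W\sgn(W)W$. Up to sign, the elements (a) for $s_n$ are
$$R_{ab}=\sum_{j=1}^n(-1)^{j-1}\sum_W\sgn(W)\,W,$$
where the inner sum is over the words with $a,b$ in positions $j,j+1$. Up to sign, the elements (b) are the sums of the terms of $s_{n+1}$ that begin with $x_i$, or that end with $x_i$. Sorting the terms by their last letter gives $s_{n+1}\equiv s_ny$ modulo $\D(s_n)$.

If $n$ is odd, then $s_{n+1}=\sum_{a,b}R_{ab}$. If $p=2$, then $s_{n+1}=\sum_bR_{x_1b}+s_n(x_2,\ldots,x_n,y)x_1$. In both cases $s_ny\in\D(s_n)$.

Now let $n\ge4$ be even and $p\ne2$. Put $u=x_1x_2$ and $v=x_3\cdots x_n$, and define
$$\varphi(yuv)=\varphi(uvy)=\varphi(yvu)=\varphi(vuy)=1,\qquad\varphi(uyv)=\varphi(vyu)=-1,$$
with $\varphi=0$ on all other words. These six words have sign $1$, so $\varphi(s_ny)=2\ne0$. Among them, a given $x_i$ begins either no word or two words with opposite values, and the same holds for endings. So $\varphi$ vanishes on the elements (b). If $ab$ occurs in one of the six words, there are three cases.
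\begin{itemize}
\item The pair $ab$ lies inside $u$ or inside $v$. The parity of its position is determined by whether $y$ precedes or follows that block. The values of the three words of each kind sum to $1$, so the two contributions cancel.
\item The pair $ab$ joins the blocks $u$ and $v$. It then occurs in two words, both of value $1$, in positions of opposite parity.
\item The pair $ab$ involves $y$. It then occurs in two words with opposite values, in positions of the same parity.
\end{itemize}
In each case $\varphi(R_{ab})=0$. Hence $s_n$ is not ideally concise.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem \ref{families}]
Put $n=2^\ell$. Let $\Lie=\bigoplus_d\Lie_d$ be the free Lie algebra on $x_1,\ldots,x_n,y$, graded by degree, inside the free associative algebra. By the Poincar\'e--Birkhoff--Witt theorem, each symmetric bilinear form on $\Lie$ gives a functional $\varphi$ on $\Lie+\Lie^2$ with $\varphi(\Lie)=0$ and $\varphi(ll')=\langle l,l'\rangle$. We shall specify the form on certain pairs of multilinear components of $\Lie$, and take it to be zero on all other pairs of multihomogeneous components.

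\medskip
\noindent Case (1): $\ell=2$. For an ordering $a,b,c,d$ of $x_1,\ldots,x_4$, let $\varepsilon(abcd)$ be its sign. Put $\gamma_{x_1}=-1$, $\gamma_{x_2}=\gamma_{x_3}=0$ and $\gamma_{x_4}=1$, and define
\begin{align*}
\langle[a,b],[c,[d,y]]\rangle&=\varepsilon(abcd)\,\gamma_d,\\
\langle y,[[a,b],[c,d]]\rangle&=\varepsilon(abcd)\,(\gamma_c+\gamma_d).
\end{align*}
The first rule is consistent because it is skew in $a,b$, and $[c,[d,y]]$ and $[d,[c,y]]$ form a basis of their component. The second rule respects the skew symmetries of $g_2$, since the four $\gamma$'s sum to zero. Up to sign there are three elements $[[a,b],[c,d]]$, and they are linearly independent. So the second rule extends to the whole component.

We have $\varphi(g_2y)=1$, and $\varphi$ vanishes on the elements (b) because $\langle x_i,\Lie\rangle=0$. By the symmetries of $g_2$, each element (a) has the form $\pm g_2(ab,c,d,e)$, where $a,b,c,d,e$ is an ordering of the five letters. The Leibniz rule gives
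$$\varphi(g_2(ab,c,d,e))=P(a,b,c)+P(b,a,c),$$
where
$$P(a,b,c)=\langle a,[[b,c],[d,e]]\rangle+\langle[b,c],[a,[d,e]]\rangle.$$
If $e=y$, then $P(a,b,c)=\varepsilon(bcad)\gamma_d$ is skew in $a,b$, and the sum vanishes. The case $d=y$ follows. If $y\notin\{d,e\}$, we claim that both values of $P$ are zero. This is immediate when $y$ is the second or third argument of $P$. When it is the first, we use $[y,[d,e]]=[e,[d,y]]-[d,[e,y]]$ to get
$$P(y,b,c)=\varepsilon(bcde)(\gamma_d+\gamma_e)-\varepsilon(bcde)\gamma_d-\varepsilon(bcde)\gamma_e=0.$$
So $g_2$ is not ideally concise.

\medskip
\noindent Case (2): $\ell\ge3$. Split $x_1,\ldots,x_n$ into consecutive quadruples $Q_1,\ldots,Q_r$, so that $g_\ell=g_{\ell-2}(g_2(Q_1),\ldots,g_2(Q_r))$. Let $\langle\ ,\ \rangle_i$ be the form of Case (1) on the letters $Q_i\cup\{y\}$, extended by zero to the other pairs of components, and let $\varphi_i$ be its functional. Put $G=[\Lie_2,\Lie_2]$, and let $\theta_i=\langle y,\cdot\,\rangle_i$ on $G$.

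By the Shirshov--Witt theorem (see \cite[Chapter 2]{Reu}), the graded Lie algebra $[\Lie,\Lie]$ is free on a homogeneous basis of a complement to its derived subalgebra. That derived subalgebra begins in degree $4$. Hence the associative algebra generated by $\Lie_2\oplus\Lie_3$ is the tensor algebra on this space, and the same then holds for $G\oplus\Lie_3$.

On the latter algebra, let $\Theta=\theta_1\otimes\cdots\otimes\theta_r$. For distinct $b,c\in Q_i$, let $\Psi_{bc}$ be obtained from $\Theta$ by replacing the factor $\theta_i$ with the functional $\langle[b,c],\cdot\,\rangle_i$ on $\Lie_3$. These functionals are taken to be zero on the other summands of the tensor algebra. Put $\Psi_{bc}=0$ when $b,c$ lie in different quadruples. Extend them linearly to the free algebra, keeping $\Psi_{cb}=-\Psi_{bc}$. For $b,c\in\{x_1,\ldots,x_n\}$, define
$$\langle y,w\rangle=\Theta(w)\qquad\text{and}\qquad\langle[b,c],w\rangle=\Psi_{bc}(w),$$
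where in each case $w\in\Lie$ is multilinear in the remaining letters. Then $\varphi(g_\ell y)=1$, and $\varphi$ vanishes on the elements (b).

Up to sign, each element (a) is $T(g_2(ab,c,d,e))$, where $T(w)=g_{\ell-2}(w,w_2,\ldots,w_r)$ with $w_j\in G$. The map $T$ is a composite of inner derivations by Lie elements of degree at least $4$. The element $g_2(ab,c,d,e)$ is a sum of products, in either order, of Lie elements $l,l'$ of degrees $(1,4)$ or $(2,3)$. Our form vanishes on pairs in which both elements have degree at least $3$. By the Leibniz rule, each product therefore contributes only
$$\langle l,T(l')\rangle=\sum_{i=1}^r\kappa_i\langle l,l'\rangle_i.$$
Here $\kappa_i$ is obtained by taking the monomials of $T(w)$ that have $w$ in place $i$ and applying $\theta_j$ in each place $j\ne i$. In particular, it does not depend on $l$ or $l'$. Summing over the products, we find that
$$\varphi\bigl(T(g_2(ab,c,d,e))\bigr)=\sum_{i=1}^r\kappa_i\,\varphi_i(g_2(ab,c,d,e))=0,$$
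by Case (1). So $g_\ell$ is not ideally concise.
\end{proof}

\end{document}
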